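\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal D^{1,p}(\R^N)}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The pure critical exponent problem for the $p$-Laplacian\\ without global compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Mercuri and Pacella \cite{MP} on positive and
sign-changing solutions of the critical $p$-Laplace equation in symmetric domains with a hole.
A single truncation replaces the decomposition of Palais--Smale sequences, and a single step of
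inverse iteration replaces the deformation flow. One pair of solutions in their small-hole
theorem is not reached by the compactness argument. We obtain it separately, by constructing
towers of any number of bubbles with alternating signs.

\medskip
{\sc Keywords:} $p$-Laplacian, critical exponent, symmetric domains, inverse iteration,
sign-changing solutions.

\medskip
{\sc Mathematics Subject Classification (2020):} 35J92, 35B33, 35J20.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$ be a smooth bounded domain, $1<p<N$ and $q:=p^*=Np/(N-p)$.
We study the weak solutions of
\begin{equation}\label{eq}
\begin{cases}
-\Delta_p u=|u|^{q-2}u &\text{in }\Omega,\\
u=0&\text{on }\partial\Omega .
\end{cases}
\end{equation}
Write $|u|_s$ for the $L^s$ norm, $\|u\|:=|\nabla u|_p$ and $u_\pm:=\max(\pm u,0)$.
Extension by zero makes $W^{1,p}_0(\Omega)$ a subspace of
$\D:=\{u\in L^q(\R^N):|\nabla u|\in L^p(\R^N)\}$. Solutions are the critical points in
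$W^{1,p}_0(\Omega)$ of
\[
J(u):=\frac1p\|u\|^p-\frac1q|u|_q^q .
\]
Let $S$ be the best constant in the inequality $S|u|_q^p\le\|u\|^p$, and put
\[
\kappa:=S^{N/p},\qquad c_\infty:=\kappa/N .
\]
By \cite{Tal}, equality holds for a function $U(x)=\alpha_1(1+\alpha_2|x|^{p/(p-1)})^{(p-N)/p}$,
$\alpha_1,\alpha_2>0$, which we normalize by $\|U\|^p=|U|_q^q=\kappa$. Its dilations
$U_\lambda:=\lambda^{(p-N)/p}U(\cdot/\lambda)$ are called bubbles. Their concentration is the
reason why $J$ fails the Palais--Smale condition.

For $p=2$, Coron \cite{Cor} found a positive solution in domains with a small hole, and Bahri
and Coron \cite{BC} in domains with nontrivial $\mathbb Z_2$-homology. Clapp and Pacella
\cite{CP} obtained multiple sign-changing solutions in symmetric domains with a hole. These
works rest on global compactness theorems in the style of Struwe \cite{St}.

For $p\ne2$, Mercuri and Pacella \cite{MP} carried over the scheme of \cite{CP}. They use an
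equivariant global compactness theorem built on \cite{Cl,MW}, a Liouville theorem in the
half-space \cite{MW}, and a minimax principle for sign-changing critical points. Later work
follows the same route: see \cite{CT} for supercritical problems and \cite{MSS} for Coron's
problem without symmetry. The half-space profiles that appear in this approach still cannot be
excluded in general \cite{Me}. Our purpose is to show that the results of \cite{MP} need none of
this machinery.

The setting is that of \cite{MP}. The domain $\Omega$ is invariant under a closed subgroup $G$
of $O(N)$, and
\[
0\notin\overline\Omega,\qquad A_{R_1,R_2}:=\{R_1<|x|<R_2\}\subset\Omega .
\]
We set $l(G):=\min\{\#Gx:x\neq0\}$ and
\[
c(R_1,R_2):=\inf\{J(u):\ u\in W^{1,p}_0(A_{R_1,R_2})\setminus\{0\}\text{ radial},\
\|u\|^p=|u|_q^q\}.
\]
The next four statements are Theorems 1.1--1.4 of \cite{MP}. The constants $R_\delta$ and $l_0$
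do not depend on $\Omega$. The first two theorems concern positive solutions.

\begin{theorem}\label{t1}
For each $\delta>0$ there is $R_\delta>0$ such that, if $l(G)\ge2$ and $R_1/R_2<R_\delta$, then
\eqref{eq} has a positive $G$-invariant solution with $J(u)\le c_\infty+\delta$.
\end{theorem}

\begin{theorem}\label{t2}
There is $l_0=l_0(N,p,R_1/R_2)>0$ such that, if $l(G)>l_0$, then \eqref{eq} has a positive
$G$-invariant solution with $J(u)\le c(R_1,R_2)$.
\end{theorem}

The other two concern sign-changing solutions.

\begin{theorem}[Small hole]\label{t3}
For each integer $l\ge2$ and each $\delta>0$ there is $R_\delta>0$ such that, if $l(G)\ge l$ and
$R_1/R_2<R_\delta$, then \eqref{eq} has $l$ distinct pairs $\pm u_1,\dots,\pm u_l$ of
sign-changing $G$-invariant solutions, with
\[
J(u_k)\le(k+1)c_\infty+\delta,\qquad k=1,\dots,l .
\]
\end{theorem}

\begin{theorem}[Hole of any size]\label{t4}
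For each $m\ge1$ there is $l_0=l_0(N,p,m,R_1/R_2)>0$ such that, if $l(G)>l_0$, then \eqref{eq}
has $m$ distinct pairs $\pm u_1,\dots,\pm u_m$ of sign-changing $G$-invariant solutions, with
\[
J(u_k)\le(k+1)\,c\big(R_1^{\frac1{m+1}},R_2^{\frac1{m+1}}\big),\qquad k=1,\dots,m .
\]
\end{theorem}

The proof rests on two observations. First, cutting a Palais--Smale sequence at a slowly
growing height splits off its noncompact part exactly, and the Sobolev inequality for invariant
functions then shows that this part vanishes. No rescaling is needed, nor any pointwise
convergence of gradients. Second, the normalized map $u\mapsto(-\Delta_p)^{-1}(|u|^{q-2}u)$ is odd,
does not increase the Sobolev quotient, and preserves neighbourhoods of the positive and
negative cones. One application of this map is all the deformation we need.

Several ingredients are known. The annular test functions are those of \cite{CP,MP}.
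Lemma~\ref{sob} is a form of the improved Sobolev inequality of Hebey and Vaugon \cite{HV}, and
the truncation plays the role of the Brezis--Lieb lemma \cite{BL}. The monotonicity of inverse
iteration is known from eigenvalue problems \cite{BEM,Er,HL}, and \cite{BG} uses a variant for
sign-changing eigenfunctions. Bartsch and Liu \cite{BaL} used the unnormalized map to build
descending flows that preserve neighbourhoods of the cones.

These observations prove everything above except the existence of the last pair $\pm u_l$ in
Theorem~\ref{t3}. The argument given for that pair in \cite{MP} has a gap, explained in
Remark~\ref{gap}. We obtain the pair from the following result, which is stronger than
Theorem~\ref{t3} because $m$ is not limited by $l(G)$.

\begin{theorem}[Towers of bubbles]\label{t5}
For each $m\ge2$ and $\delta>0$ there is $R=R(N,p,m,\delta)>0$ such that, if $l(G)\ge2$ and
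$R_1/R_2<R$, then \eqref{eq} has a sign-changing $G$-invariant solution $u$ satisfying, for some
$\lambda_1,\dots,\lambda_m>0$,
\[
|J(u)-mc_\infty|\le\delta,\qquad
\Big\|u-\sum_{i=1}^m(-1)^iU_{\lambda_i}\Big\|+\sum_{i=1}^{m-1}\frac{\lambda_i}{\lambda_{i+1}}\le\delta .
\]
\end{theorem}

For $p=2$ and pierced domains, such solutions were built by Lyapunov--Schmidt reduction in
\cite{MuP,GMP}. Pistoia and Vaira \cite{PV} asked whether they exist for $p\ne2$.
Theorem~\ref{t5} shows that they do when $l(G)\ge2$. We know of no earlier result of this kind.

Section~\ref{s2} contains the compactness criterion and Section~\ref{s3} the test functions.
Positive solutions are found in Section~\ref{s4} and sign-changing ones in Section~\ref{s5}.
Theorem~\ref{t5} is proved in Section~\ref{s6}. Section~\ref{s7} treats more general domains.

\section{Compactness in the presence of symmetries}\label{s2}

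Let $X$ be the space of $G$-invariant functions in $W^{1,p}_0(\Omega)$. Unless otherwise
specified, $l$ denotes a positive integer such that
\begin{equation}\label{orb}
\#Gx\ge l\qquad\text{for all }x\in\overline\Omega .
\end{equation}
Since $0\notin\overline\Omega$, every $l\le l(G)$ qualifies. We use the standard fact that
$-\Delta_p:W^{1,p}_0(\Omega)\to W^{-1,p'}(\Omega)$ is a homeomorphism. Norms of $J'(u)$ are taken
in $W^{-1,p'}(\Omega)$.

\begin{lemma}\label{sob}
If $w_n\rightharpoonup0$ in $X$, then $l^{p/N}S\,|w_n|_q^p\le\|w_n\|^p+o(1)$.
\end{lemma}

\begin{proof}
By \eqref{orb}, a small ball $B$ centred at a point of $\overline\Omega$ has $l$ disjoint images
under $G$. Hence $\int_B|w|^q\le|w|_q^q/l$ for all $w\in X$. Cover $\overline\Omega$ by finitely
many such balls $B_j$, and take nonnegative $\phi_j\in C_c^1(B_j)$ with $\sum_j\phi_j^p=1$ on
$\overline\Omega$. The H\"older and Sobolev inequalities give
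\[
|w|_q^q=\sum_j\int|\phi_jw|^p|w|^{q-p}
\le\sum_j|\phi_jw|_q^p\Big(\int_{B_j}|w|^q\Big)^{p/N}
\le\frac{|w|_q^{q-p}}{l^{p/N}S}\sum_j\|\phi_jw\|^p .
\]
By Rellich's theorem $w_n\to0$ in $L^p$, so $\sum_j\|\phi_jw_n\|^p=\|w_n\|^p+o(1)$.
\end{proof}

\begin{proposition}[Compactness criterion]\label{ps}
Let $(u_n)$ be bounded in $X$ with $J'(u_n)\to0$. Suppose that, for some $K\ge0$ and for each
choice of sign,
\[
\limsup_{n\to\infty}\int_\Omega(\pm u_n-K)_+^q<l\kappa .
\]
Then a subsequence converges in $X$ to a solution of \eqref{eq}.
\end{proposition}

\begin{proof}
We may assume that $u_n\to u$ weakly and a.e. Write $[s]_k:=\max(-k,\min(s,k))$. For fixed $k$
we have $[u_n]_k\to[u]_k$ in $L^q$, and $[u]_k\to u$ in $L^q$ as $k\to\infty$. So if
$k_n\to\infty$ slowly enough, then $b_n:=[u_n]_{k_n}\to u$ in $L^q$.

Let $w_n:=(u_n-k_n)_+\in X$. The measure of $\{w_n>0\}$ tends to zero, so
$w_n\rightharpoonup0$ and $\int_{\{w_n>0\}}|b_n|^q\to0$. On that set $u_n=b_n+w_n$. Testing
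$J'(u_n)$ with $w_n$ and using Lemma~\ref{sob}, we get
\[
(l\kappa)^{p/N}|w_n|_q^p\le\|w_n\|^p+o(1)
=\int_{\{w_n>0\}}(b_n+w_n)^{q-1}w_n+o(1)\le|w_n|_q^q+o(1).
\]
By hypothesis $\limsup|w_n|_q^{q-p}<(l\kappa)^{p/N}$, and therefore $|w_n|_q\to0$. The same
holds for $(-u_n-k_n)_+$. Thus $u_n\to u$ in $L^q$, and
\[
u_n=(-\Delta_p)^{-1}\big(|u_n|^{q-2}u_n+J'(u_n)\big)\to(-\Delta_p)^{-1}\big(|u|^{q-2}u\big)
\quad\text{in }X. \qedhere
\]
\end{proof}

\section{Energy levels in annular domains}\label{s3}

For $u\ne0$ put
\[
E(u):=\max_{t>0}J(tu)=\frac1N\Big(\frac{\|u\|}{|u|_q}\Big)^N\ge c_\infty .
\]
Then $c(R_1,R_2)$ is the infimum of $E$ over the nonzero radial functions in
$W^{1,p}_0(A_{R_1,R_2})$.

\begin{lemma}\label{ann}
The level $c(R_1,R_2)$ depends only on $R_1/R_2$ and tends to $c_\infty$ as $R_1/R_2\to0$.
For $1\le j\le n$ there is a $j$-dimensional subspace $W\subset X$ with
$\max_WJ=j\,c(R_1^{1/n},R_2^{1/n})$.
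\end{lemma}

\begin{proof}
The first claim holds because $E$ is invariant under dilations. The second holds because
cutting off $U$ near $0$ and $\infty$ approximates it in $\D$ by nonnegative radial functions in
$C_c^\infty(\R^N\setminus\{0\})$.

Radial functions on an annulus embed compactly in $L^q$, by Lemma~\ref{sob} with $G=O(N)$ and
$l$ arbitrary. So the infimum is attained on every annulus. Divide $A_{R_1,R_2}$ into $n$ annuli
with ratio of radii $(R_1/R_2)^{1/n}$, and let $\omega_i$ be a minimizer on the $i$-th. Since
$J(\sum t_i\omega_i)=\sum J(t_i\omega_i)$, the span of $\omega_1,\dots,\omega_j$ has the required
property.
\end{proof}

\section{Existence of a positive solution}\label{s4}

Let $\Sigma:=\{u\in X:|u|_q=1\}$. For $u\in\Sigma$ let $Tu$ be the normalization in $L^q$ of
$(-\Delta_p)^{-1}(|u|^{q-2}u)$, which is $G$-invariant by uniqueness. The map
$T:\Sigma\to\Sigma$ is odd and continuous, and $v=Tu$ solves
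\begin{equation}\label{T}
-\Delta_pv=\mu|u|^{q-2}u
\end{equation}
for some $\mu=\mu(u)>0$. For $v\in\Sigma$ we write $\hat v:=\|v\|^{p/(q-p)}v$, so that
$\|\hat v\|^p=|\hat v|_q^q=NE(v)$ and $J(\hat v)=E(v)$.

\begin{lemma}[Inverse iteration]\label{it}
Let $u\in\Sigma$ and $v=Tu$. Then:
\begin{itemize}
\item[(i)] $\|v\|^p\le\mu\le\|u\|^p$, and so $E(v)\le E(u)$;
\item[(ii)] $S|v_\pm|_q^{p-1}\le\mu|u_\pm|_q^{q-1}$.
\end{itemize}
Moreover, let $u_n\in\Sigma$ and $v_n=Tu_n$.
\begin{itemize}
\item[(iii)] If $E(u_n)$ and $E(v_n)$ have the same finite limit, then $|u_n-v_n|_q\to0$ and
$J'(\hat v_n)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Testing \eqref{T} with $v$ and with $u$ gives
\[
\|v\|^p=\mu\int|u|^{q-2}uv\le\mu,\qquad \mu\le\|v\|^{p-1}\|u\|,
\]
which imply (i). Testing with $\pm v_\pm$ gives
$S|v_\pm|_q^p\le\|v_\pm\|^p\le\mu|u_\pm|_q^{q-1}|v_\pm|_q$, which is (ii).

In case (iii), part (i) shows that $\mu(u_n)$ and $\|v_n\|^p$ have the same positive limit.
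Hence $\int|u_n|^{q-2}u_nv_n\to1$, and so $|u_n+v_n|_q\to2$. By uniform convexity of $L^q$ we get
$|u_n-v_n|_q\to0$. Now \eqref{T} yields
$-\Delta_pv_n-\|v_n\|^p|v_n|^{q-2}v_n\to0$ in $L^{q'}$, that is, $J'(\hat v_n)\to0$.
\end{proof}

\begin{proposition}\label{pos}
If $c:=\inf_\Sigma E<lc_\infty$, then \eqref{eq} has a positive solution $u\in X$ with $J(u)=c$.
\end{proposition}

\begin{proof}
Take a minimizing sequence $u_n\ge0$ in $\Sigma$. By Lemma~\ref{it}, the sequence $v_n=Tu_n$ is
nonnegative and minimizing, and $J'(\hat v_n)\to0$. Since $|\hat v_n|_q^q\to Nc<l\kappa$,
Proposition~\ref{ps} with $K=0$ gives a solution $u\ge0$ with $J(u)=c>0$. A nontrivial
nonnegative weak supersolution of $-\Delta_pu=0$ in a domain is positive \cite{Tr}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
Radial functions are $G$-invariant, so $\inf_\Sigma E\le c(R_1,R_2)$. Theorem~\ref{t2} follows
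from Proposition~\ref{pos} with $l_0=c(R_1,R_2)/c_\infty$. For Theorem~\ref{t1} we may assume
$\delta<c_\infty$. By Lemma~\ref{ann}, $c(R_1,R_2)\le c_\infty+\delta<2c_\infty$ when $R_1/R_2$
is small, and Proposition~\ref{pos} applies with $l=2$.
\end{proof}

\section{Existence of multiple sign-changing solutions}\label{s5}

For $Y\subset\Sigma$, let $\gamma(Y)$ be the least number of sets of the form $V\cup(-V)$ that
cover $Y$, where $V$ is open in $\Sigma$ and $V\cap(-V)=\emptyset$. This is a version of the
genus. It is monotone and subadditive, and taking preimages shows that
$\gamma(Y)\le\gamma(T(Y))$. A cover by $n$ such sets gives the odd continuous map
\[
Y\ni u\mapsto\big(\dist(u,\Sigma\setminus V_j)-\dist(-u,\Sigma\setminus V_j)\big)_{j=1}^n
\in\R^n\setminus\{0\}.
\]
So the Borsuk--Ulam theorem gives $\gamma(W\cap\Sigma)\ge\dim W$ for every finite-dimensional
subspace $W\subset X$.

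\begin{proposition}\label{nod}
Let $W\subset X$ be a subspace of dimension $k+1$ with $b:=\max_WJ<(l+1)c_\infty$. Then
\eqref{eq} has at least $k$ pairs of sign-changing solutions in $X$ with $J\le b$.
\end{proposition}

\begin{proof}
Let $n(c)$ be the number of pairs of sign-changing solutions in $X$ with $J\le c$. We may assume
$n(b)<\infty$. Choose $r\in(0,1/2)$ with $(Nb)^{p/N}r^{q-p}\le S$, and put
\[
\mathcal P:=\{u\in\Sigma:|u_-|_q<r\},\qquad \mathcal C:=\mathcal P\cup(-\mathcal P).
\]
The open sets $\pm\mathcal P$ are disjoint, so $\gamma(\mathcal C)\le1$. If $E(u)\le b$, then
$\mu(u)\le(Nb)^{p/N}$ by Lemma~\ref{it}(i). Hence Lemma~\ref{it}(ii) shows that
\begin{equation}\label{inv}
u\in\mathcal C,\quad E(u)\le b\quad\Longrightarrow\quad Tu\in\mathcal C .
\end{equation}
Define $Y_c:=\{u\in\Sigma:E(u)\le b\}\cap(\{E\le c\}\cup\mathcal C)$.

\smallskip
1) \emph{Deformation.} Fix $c\le b$. Let $\mathcal V\subset\Sigma$ be the union of small open
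balls around the points $u/|u|_q$, where $u\in X$ runs over the sign-changing solutions with
$J(u)=c$. We claim that, for some $\eps>0$,
\begin{equation}\label{def}
T(Y_{c+\eps})\subset Y_{c-\eps}\cup\mathcal V .
\end{equation}
Otherwise there are $u_n\in Y_{c+1/n}$ with $v_n:=Tu_n\notin Y_{c-1/n}\cup\mathcal V$. Then
$v_n\notin\mathcal C$, and $u_n\notin\mathcal C$ by \eqref{inv}. So
$c-1/n<E(v_n)\le E(u_n)\le c+1/n$, and Lemma~\ref{it}(iii) applies. Together with
Lemma~\ref{it}(ii) and $|(v_n)_\pm|_q\ge r$, it gives
\[
\|v_n\|^p|(v_n)_\pm|_q^{q-p}\ge S+o(1),\qquad\text{that is,}\qquad
|(\hat v_n)_\pm|_q^q\ge\kappa+o(1).
\]
The sum of these two masses tends to $Nc<(l+1)\kappa$, so each has upper limit less than
$l\kappa$. By Proposition~\ref{ps}, a subsequence of $\hat v_n$ converges to a sign-changing
solution at level $c$. This contradicts $v_n\notin\mathcal V$.

\smallskip
2) \emph{Counting.} We claim that $\gamma(Y_c)\le1+n(c)$ for all $c\le b$. This is true for
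$c<c_\infty$, where $Y_c\subset\mathcal C$. If it fails somewhere, let $c$ be the infimum of the
levels at which it fails. By \eqref{def},
\[
\gamma(Y_{c+\eps})\le\gamma(Y_{c-\eps})+\gamma(\mathcal V)
\le1+n(c-\eps)+\big(n(c)-n(c-\eps)\big)=1+n(c).
\]
So the claim holds at all levels in $[c,c+\eps]$ that do not exceed $b$, a contradiction.
Finally $W\cap\Sigma\subset Y_b$, whence $k+1\le\gamma(Y_b)\le1+n(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Put $c:=c(R_1^{1/(m+1)},R_2^{1/(m+1)})$ and $l_0:=(m+1)c/c_\infty-1$, and take an integer $l$
with $l_0<l\le l(G)$. For each $k\le m$, Lemma~\ref{ann} and Proposition~\ref{nod} give at least
$k$ pairs with $J\le(k+1)c$. Choose $\pm u_1,\dots,\pm u_m$ successively, each pair different
from the previous ones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
We may assume $\delta<c_\infty/2$. For small $R_1/R_2$, Lemma~\ref{ann} gives
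$c(R_1^{1/l},R_2^{1/l})\le c_\infty+\delta/l$. So for each $k\le l-1$ there is a
$(k+1)$-dimensional subspace of $X$ on which $J\le(k+1)c_\infty+\delta<(l+1)c_\infty$. As above,
Proposition~\ref{nod} yields $\pm u_1,\dots,\pm u_{l-1}$. Theorem~\ref{t5} with $m=l+1$ yields
$\pm u_l$. This pair is new, since $J(u_l)\ge(l+1)c_\infty-\delta>lc_\infty+\delta$.
\end{proof}

\begin{rem}\label{gap}\rm
In \cite{MP} the last pair is deduced from a Palais--Smale condition, away from the cones, below
$(l+1)c_\infty+\eps_0$, where $l=l(G)$. The number $\eps_0$ in \cite[Corollary 2.4]{MP} depends on
$\Omega$, but the hole of $\Omega$ is afterwards taken small in terms of $\eps_0$. The two
choices conflict. Indeed, let $u$ be the solution given by Proposition~\ref{pos}. Subtract from
it $l$ cut-off bubbles concentrating at the points of a minimal orbit. This produces a
noncompact Palais--Smale sequence, away from the cones, at the level
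\[
J(u)+lc_\infty\le c(R_1,R_2)+lc_\infty\le(l+1)\,c\big(R_1^{\frac1{l+1}},R_2^{\frac1{l+1}}\big).
\]
The right-hand side is the maximum of $J$ on the test space. So compactness fails within the
range of levels required for $k=l$.
\end{rem}

\section{Proof of Theorem \ref{t5}}\label{s6}

Here $l(G)\ge2$, the integer $m\ge2$ is fixed, and $C$ denotes constants that depend only on
$N,p,m$. We work near sums of bubbles, as in \cite{BC}, and use a local deformation of the kind
familiar from multibump constructions \cite{CZR,Se}. We shall use the compactness of optimizing
sequences for the Sobolev inequality \cite[Theorem I.1]{Li}, together with the classification of
the optimizers \cite{Tal,CNV}, in the following form.
\begin{itemize}
\item[\bf(L)] If $0\le w_n\in\D$, $\|w_n\|^p\to\kappa$ and $|w_n|_q^q\to\kappa$, then
$\|w_n-U_{\sigma_n}(\cdot-y_n)\|\to0$ for suitable $\sigma_n>0$ and $y_n\in\R^N$.
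\end{itemize}

Dilate $U$ so that $\int U^q/(1+|x|)=\kappa/2$. For $\lambda\in(0,\infty)^m$ put
\[
\Theta_\lambda:=\sum_{i=1}^m(-1)^iU_{\lambda_i},\qquad
d(u):=\inf_\lambda\Big(\|u-\Theta_\lambda\|+\sum_{i=1}^{m-1}\frac{\lambda_i}{\lambda_{i+1}}\Big).
\]
The function $d$ is $1$-Lipschitz. Let $u\in X$ satisfy $d(u)<\eps$, with $\eps$ small. Choose
any $\lambda$ for which the bracket is less than $\eps$, and write $\Theta=\Theta_\lambda$. In
this paragraph and the next, $o(1)$ refers to $\eps\to0$ and is uniform in $u$, $\lambda$, $G$ and
$\Omega$. Let $h(x):=|x|^{(p-N)/p}$. The ratio $U/h$ is positive and bounded, and tends to zero at
$0$ and $\infty$. Also $|x||\nabla U|\le CU$. Hence, for some $r_0=r_0(N,p)>0$,
\begin{equation}\label{th}
|\Theta|+|x||\nabla\Theta|\le Ch,\qquad
(-1)^i\Theta\ge3r_0h\quad\text{on }\{\lambda_i/4\le|x|\le4\lambda_i\}.
\end{equation}
The annuli $B_j:=\{\sqrt\eps<|x|/\lambda_j<1/\sqrt\eps\}$ are disjoint, and $u$ and $\Theta$ are
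within $o(1)$ of $\sum_j(-1)^jU_{\lambda_j}\mathbf 1_{B_j}$ in $L^q$.

For $1<i<m$ define $\rho_i=\rho_i(u)$ by
\[
\int\frac{\rho_i}{\rho_i+|x|}\,|u|^q=\Big(i-\frac12\Big)\kappa .
\]
The integral increases strictly with $\rho_i$, from $0$ to $m\kappa+o(1)$. So $\rho_i$ is well
defined and continuous in $u$. At $\rho_i=s\lambda_i$, with $s$ fixed, the integral equals
$(i-1)\kappa+\int\frac{s}{s+|x|}U^q+o(1)$. Taking $s=1/2$ and $s=2$ gives
\begin{equation}\label{rho}
\lambda_i/2\le\rho_i\le2\lambda_i .
\end{equation}
Set $\rho_0=\rho_1=0$ and $\rho_m=\rho_{m+1}=\infty$. For $i=1,\dots,m$ put
\[
H_i:=\{\rho_{i-1}<|x|<\rho_{i+1}\},\qquad P_iv:=\big((-1)^iv\big)_+\mathbf 1_{H_i},\qquad
M_i(u):=|P_iu|_q^q .
\]
The shells $H_i$ of a given parity partition $\R^N$ up to a null set. So the functions $P_iv$
are supported on disjoint sets, and $v=\sum_i(-1)^iP_iv$. Each $M_i$ is continuous on
$\{d<\eps\}$. By \eqref{rho}, $H_i$ contains $B_i$ and misses the other $B_j$ of the same
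parity. Therefore
\begin{equation}\label{close}
|P_iv-U_{\lambda_i}|_q=o(1)\qquad\text{whenever }|v-\Theta|\le|u-\Theta|\text{ a.e.}
\end{equation}

The pieces $P_iu$ may have jumps, because $u$ need not have the sign of $\Theta$ on the spheres
$|x|=\rho_i$. The next lemma corrects the signs and saves energy in doing so.

\begin{lemma}\label{clean}
Let $0<\theta<1$, and let $\eps$ be small in terms of $\theta,N,p,m$. Then there are a
$G$-invariant $v\in\D$ and a measurable set $Z$ such that $v=u$ outside $Z$,
$|v-\Theta|\le\min\{2r_0h,|u-\Theta|\}$, and
\begin{equation}\label{Z}
\int_Z\big(|\nabla v|^p+|v|^q+|u|^q+|x|^{-N}\big)\le\theta e,\qquad\text{where }
e:=\int_Z|\nabla u|^p .
\end{equation}
\end{lemma}

\begin{proof}
For $r\in[r_0,2r_0]$ let $v_r:=\Theta+[u-\Theta]_{rh}$, with the truncation notation of
Proposition~\ref{ps}, and
\[
Z_r:=\{|u-\Theta|>rh\},\qquad a(r):=\int_{Z_r}|x|^{-N},\qquad y(r):=|u-v_r|_q\le C\eps .
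\]
Since $h^q=|x|^{-N}$, the number $a(r)$ is finite. On $Z_r$ we have $v_r=\Theta\pm rh$, so
$|\nabla v_r|^p+|v_r|^q\le C|x|^{-N}$ a.e.\ there by \eqref{th}. In particular $v_r\in\D$. For
$s<r$ we have $|u-v_s|\ge(r-s)h$ on $Z_r$, and so $(r-s)^qa(r)\le y(s)^q$.

Fix $\eta>0$. We claim that, if $\eps$ is small in terms of $\eta$, then $a(r)\le\eta y(r)^p$ for
some $r$. Suppose not, and put $y_j:=y((2-2^{-j})r_0)$. Then
\[
y_{j+1}^p\le\eta^{-1}(2^{j+1}/r_0)^q\,y_j^q .
\]
This is De Giorgi's iteration: as $q>p$, it gives $y_j\to0$ when $y_0$ is small. Then
$y(2r_0)=0$, so $a(2r_0)=0$, and the claim holds at $r=2r_0$ after all.

For such an $r$ take $v=v_r$ and $Z=Z_r$. Then
\[
Sy(r)^p\le\|u-v\|^p\le Ce+Ca(r)\le Ce+C\eta y(r)^p,
\]
so $y(r)^p\le Ce$ if $\eta$ is small. The left-hand side of \eqref{Z} is at most
$Ca(r)+Cy(r)^q\le C(\eta+\eps^{q-p})e$. It remains to choose $\eta$, and then $\eps$, small.
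\end{proof}

\begin{lemma}\label{rig}
Let $\eps$ be small in terms of $N,p,m$. For $u\in X$ with $d(u)<\eps$ the following hold.
\begin{itemize}
\item[(i)] If $M_i(u)=\kappa$ for all $i$, then $J(u)\ge mc_\infty$.
\item[(ii)] For each $\eps'>0$ there is $\nu>0$, independent of $u$, $G$ and $\Omega$, such that
$\|J'(u)\|\le\nu$ and $J(u)\le mc_\infty+\nu$ imply $d(u)<\eps'$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $v,Z,e$ from Lemma~\ref{clean}, with a small $\theta$ to be fixed below, and let
$w_i:=P_iv$. Let $\chi_i$ be a radial cut-off function with $0\le\chi_i\le1$ and
$|\nabla\chi_i|\le C/|x|$, equal to $1$ on $H_i$ and to $0$ outside
$\{\rho_{i-1}/2\le|x|\le2\rho_{i+1}\}$. By \eqref{th} and \eqref{rho}, $(-1)^jv>0$ on
$\{\rho_j/2\le|x|\le2\rho_j\}$ for $1<j<m$. Hence $w_i=\chi_i((-1)^iv)_+\in\D$. By \eqref{Z},
\begin{equation}\label{split}
\|u\|^p\ge\|v\|^p+(1-\theta)e=\sum_i\|w_i\|^p+(1-\theta)e .
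\end{equation}

(i) By \eqref{Z}, $|w_i|_q^q\ge\kappa-\theta e$. The Sobolev inequality then gives
\[
\|w_i\|^p\ge\kappa\big(|w_i|_q^q/\kappa\big)^{p/q}\ge\min\{\kappa,|w_i|_q^q\}\ge\kappa-\theta e .
\]
If $\theta\le1/(m+1)$, then \eqref{split} yields $\|u\|^p\ge m\kappa=|u|_q^q$, and so
$J(u)\ge mc_\infty$.

(ii) Test $J'(u)$ with $\phi_i:=\chi_i((-1)^iu)_+\in X$. We have $\|\phi_i\|\le C$, and
$\phi_i=w_i$ outside $Z$. On $Z$,
\[
(-1)^i|\nabla u|^{p-2}\nabla u\cdot\nabla\phi_i\ge-C|\nabla u|^{p-1}|u|/|x|,
\qquad |u|^{q-1}\phi_i\le|u|^q .
\]
H\"older's inequality with exponents $p',q,N$ and \eqref{Z} give
$\int_Z|\nabla u|^{p-1}|u|/|x|\le\theta^{1/p}e$. Therefore
\begin{equation}\label{neh}
\|w_i\|^p\le|w_i|_q^q+C(\theta^{1/p}e+\nu).
\end{equation}
Put $s_i:=\|w_i\|^p/\kappa$. By the Sobolev inequality $|w_i|_q^q\le\kappa s_i^{q/p}$, so
$s_i\ge1/2$ by \eqref{close}, and $s_i-s_i^{q/p}\le C(\theta^{1/p}e+\nu)$ by \eqref{neh}. Since
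$1-s\le C(s-s^{q/p})$ on $[1/2,1]$, it follows that
\[
\|w_i\|^p\ge\kappa-C(\theta^{1/p}e+\nu).
\]
On the other hand $\|u\|^p=N\big(J(u)-\frac1q\langle J'(u),u\rangle\big)\le m\kappa+C\nu$.
Inserting both bounds in \eqref{split} gives $(1-\theta-C\theta^{1/p})e\le C\nu$, with $C$
independent of $\theta$. We now fix $\theta$ so small that this implies $e\le C\nu$. Then
\eqref{Z}, \eqref{split}, \eqref{neh} and the Sobolev inequality give
\[
\|u-v\|^p=O(\nu),\qquad\|w_i\|^p=\kappa+O(\nu),\qquad|w_i|_q^q=\kappa+O(\nu).
\]

It remains to show that $d(u)\to0$ along any sequence of such functions $u$ with $\nu\to0$, where
$G$ and $\Omega$ may vary. We omit the sequence index. By (L),
$\|w_i-U_{\sigma_i}(\cdot-y_i)\|\to0$. The vector $\int\frac{x}{|x|}w_i^q$ is fixed by $G$, so it
vanishes because $l(G)\ge2$. Thus $F(y_i/\sigma_i)\to0$, where
$F(\xi):=\int\frac x{|x|}U(x-\xi)^q\,dx$. The map $F$ is continuous, and $|F(\xi)|\to\kappa$ as
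$|\xi|\to\infty$. Reflection across $\xi^\perp$ shows that $F(\xi)\cdot\xi>0$ for $\xi\ne0$. Hence
$y_i/\sigma_i\to0$, and $\|w_i-U_{\sigma_i}\|\to0$.

By \eqref{close}, eventually $\sigma_i/\lambda_i\in[1/2,2]$, so
$\sigma_i/\sigma_{i+1}\le4\eps$. Since $\min(w_i,w_{i+1})=0$, we have
$|\min(U_{\sigma_i},U_{\sigma_{i+1}})|_q\to0$, which forces $\sigma_i/\sigma_{i+1}\to0$. Finally,
\[
d(u)\le\|u-v\|+\sum_i\|w_i-U_{\sigma_i}\|+\sum_{i<m}\frac{\sigma_i}{\sigma_{i+1}}\to0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
Fix $\eps$ as in Lemma~\ref{rig}, with $S^{-q/p}\eps^q<\kappa$. Let $\nu$ correspond to
$\eps':=\min\{\eps/4,\delta/2\}$.

\smallskip
1) \emph{A cube of test functions.} Let $Q:=[1-\tau,1+\tau]^m$, where $0<\tau<1$ and
$m\tau\|U\|<\eps/8$. The function $f(t):=\kappa\sum_i(t_i^p/p-t_i^q/q)$ has its strict maximum
$mc_\infty$ at the centre of $Q$. Choose $\beta>0$ such that
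\[
2\beta\le\min\{\nu,\delta\},\qquad24\beta<\nu\eps,\qquad f\le mc_\infty-4\beta\ \text{ on }\partial Q .
\]
Take a radial $\omega\ge0$ in $C_c^\infty(\{1/L<|x|<L\})$, $L>2$, with $|\omega|_q^q=\kappa$.
Suppose that $R_1/R_2<R:=L^{-2m}$. With $\lambda_i:=R_1L^{2i-1}$, the dilations
$\omega_{\lambda_i}$ have disjoint supports in $A_{R_1,R_2}$. Put
$\Phi(t):=\sum_i(-1)^it_i\omega_{\lambda_i}\in X$. We choose $L$ large and $\|\omega-U\|$ small, in
terms of $N,p,m,\delta$ only, so that
\[
d(\Phi(t))<\eps/4,\qquad|J(\Phi(t))-f(t)|\le\beta\qquad\text{for }t\in Q,
\]
the first inequality being realized by this $\lambda$. By \eqref{rho},
$M_i(\Phi(t))=t_i^q\kappa$.

\smallskip
2) \emph{A Palais--Smale sequence.} Let
$\mathcal S:=\{u\in X:d(u)<\eps,\ |J(u)-mc_\infty|\le2\beta\}$. We claim that
$\nu_1:=\inf_{\mathcal S}\|J'\|$ is zero. Suppose that $\nu_1>0$.

If $u\in X$ and $J'(u)\ne0$, then $J'(u)$ attains its norm at a unique unit vector, which is
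therefore $G$-invariant. So restriction to $X$ does not change this norm. By
\cite[Lemma 2.2]{Wi} there is a locally Lipschitz field $V$ on $\{u\in X:J'(u)\ne0\}$, with values
in $X$, such that $\|V\|=1$ and $\langle J',V\rangle\ge\|J'\|/2$. Let $\zeta:\R\to[0,1]$ be
Lipschitz, equal to $0$ below $mc_\infty-2\beta$ and to $1$ above $mc_\infty-\beta$. Solve
\[
\dot u=-\zeta(J(u))V(u),\qquad u(0)=\Phi(t).
\]

The points of $\Phi(\partial Q)$ do not move, and along any orbit $J$ decreases by at most
$3\beta$. By Lemma~\ref{rig}(ii), $\|J'\|>\nu$ at the points of an orbit where
$\eps/4\le d\le\eps/2$. Crossing this region would lower $J$ by at least $\nu\eps/8>3\beta$. So
the orbits remain in $\{d\le\eps/2\}$ and exist for all positive times. Let $\Psi(t)$ be the
position at time $4\beta/\nu_1$. Since $\|J'\|\ge\nu_1$ on $\mathcal S$, we have
$J(\Psi(t))\le mc_\infty-\beta$ for all $t\in Q$.

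The continuous function $M_i\circ\Psi-\kappa$ is negative on the face $t_i=1-\tau$ and positive
on the face $t_i=1+\tau$. By the Poincar\'e--Miranda theorem, these $m$ functions have a common
zero $t\in Q$. Lemma~\ref{rig}(i) gives $J(\Psi(t))\ge mc_\infty$, a contradiction.

\smallskip
3) \emph{Conclusion.} Take $u_n\in\mathcal S$ with $J'(u_n)\to0$, and corresponding towers
$\Theta_n$. Since $0\notin\overline\Omega$, \eqref{th} gives a constant $K$ with
$|\Theta_n|\le K$ on $\Omega$. Hence
\[
\int_\Omega(|u_n|-K)_+^q\le|u_n-\Theta_n|_q^q\le S^{-q/p}\eps^q<\kappa .
\]
By Proposition~\ref{ps}, a subsequence converges to a solution $u\in X$, and
$|J(u)-mc_\infty|\le\delta$. Lemma~\ref{rig}(ii) gives $d(u)\le\eps'<\delta$. By \eqref{close},
$P_1u$ and $P_2u$ are nonzero, so $u$ changes sign.
\end{proof}

\section{An extension}\label{s7}

Propositions~\ref{pos} and \ref{nod} use no property of $\Omega$ other than its invariance and
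\eqref{orb}. They therefore also give \cite[Theorem 7.1]{MP}, which follows an idea of Clapp and
Faya \cite{CF}. Here we drop the assumptions on the annulus and the origin.

\begin{theorem}
Let $\Gamma$ be a closed subgroup of $O(N)$ and $D$ a $\Gamma$-invariant domain. There are
numbers $0<l_1<l_2<\cdots$, depending only on $p,\Gamma,D$, with the following property. Suppose
that $\Omega\supset D$ is invariant under a closed subgroup $G$ of $\Gamma$ and that
$\min_{x\in\Omega}\#Gx>l_m$. Then \eqref{eq} has $m$ pairs $\pm u_1,\dots,\pm u_m$ of
$G$-invariant solutions with $J(u_k)\le l_kc_\infty$, where $u_1$ is positive and the others
change sign.
\end{theorem}

\begin{proof}
Multiplying a $\Gamma$-invariant test function by radial cut-offs, we find nonzero
$\Gamma$-invariant functions $\omega_1,\omega_2,\ldots\in C_c^\infty(D)$ with disjoint supports.
Put $l_k:=c_\infty^{-1}\sum_{i\le k}E(\omega_i)$. The stabilizer of a point of $\partial\Omega$
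fixes the inner normal, and hence fixes a point of $\Omega$. So \eqref{orb} holds for some
integer $l>l_m$. Apply Proposition~\ref{pos}, and then Proposition~\ref{nod} to the span of
$\omega_1,\dots,\omega_k$ for $k=2,\dots,m$.
\end{proof}

\end{document}
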